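\documentclass[11pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bk}{{\mathbf k}}

\begin{document}

\title[The Faber conjecture via theta characteristics]
{A proof of the Faber intersection number conjecture via theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Faber intersection number conjecture, directly
in the Chow ring. Comparing an even theta characteristic with an odd one
shows that a certain product of divisor classes equals its own negative.
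Lagrange inversion turns this vanishing into Faber's formula.
\end{abstract}
\maketitle

\section{Introduction}

Let $\sM_g$ be the moduli stack of smooth complex curves of genus $g\geq2$,
and let
$$\pi:\sC^m\longrightarrow\sM_g$$
be the $m$-th fiber power of the universal curve. Its points are curves with
$m$ marked points $p_1,\dots,p_m$, which may coincide. On $\sC^m$ we have
the class $K_i$ of the cotangent line at $p_i$ and the class $\Delta_{ij}$
of the divisor $p_i=p_j$. Mumford's classes
$$\kappa_d=\pi_*(K_1^{d+1})\qquad(m=1)$$
generate the tautological ring $R^*(\sM_g)\subset A^*(\sM_g)$ \cite{Mu2},
and $\kappa_0=2g-2$. All our stacks are smooth Deligne-Mumford quotient
stacks, and Chow rings have rational coefficients.

\subsection*{Faber's conjecture}

Given integers $d_1,\dots,d_n\geq0$ and a permutation $\sigma\in S_n$, put
$$\kappa_\sigma=\prod_{\beta}\kappa_{\,\sum_{j\in\beta}d_j},$$
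where $\beta$ runs over the cycles of $\sigma$, fixed points included. The
sum $\sum_\sigma\kappa_\sigma$ is the push-forward of
$\psi_1^{d_1+1}\cdots\psi_n^{d_n+1}$ from $\overline{\sM}_{g,n}$ (see
\cite{AC,Fa}). The following statement is the intersection number part of
Faber's conjectural description of $R^*(\sM_g)$ \cite{Fa}.

\begin{theorem}\label{faber}
Let $g\geq2$, $n\geq1$, $d_j\geq0$ and $d_1+\dots+d_n=g-2$. Then in
$A^{g-2}(\sM_g)$,
\begin{equation}\label{eqfaber}
\sum_{\sigma\in S_n}\kappa_\sigma
=\frac{(2g-3+n)!}{(2g-2)!!\prod_{j=1}^n(2d_j+1)!!}\,\kappa_{g-2}.
\end{equation}
\end{theorem}

It is often written as a formula for $\lambda_g\lambda_{g-1}$-integrals. We
recall the standard passage to that form in Section 5.

Several proofs are known. Getzler and Pandharipande \cite{GP} reduced the
conjecture to the Virasoro constraints for $\PP^2$, which were established
by Givental \cite{Gi}. Liu and Xu \cite{LX} derived it from the
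Witten-Kontsevich theorem through identities for $n$-point functions.
Goulden, Jackson and Vakil \cite{GJV} treated $n\leq3$ by virtual
localization. Buryak and Shadrin \cite{BS} treated all $n$ by a detailed
analysis of a recursion for integrals over double ramification cycles.

Two further proofs start from large families of tautological relations. One
uses the Faber-Zagier relations (Pixton \cite{Pi}, together with
\cite{PPZ}). The other uses the half-spin relations, which come from the
Givental-Teleman description of Witten's $r$-spin class (Garcia-Failde,
Kramer, Lewa\'nski and Shadrin \cite{GKLS}, completed by Garcia-Failde and
Zagier \cite{GZ}). More recently Blot, Shadrin and Singh \cite{BSS} found a
brief derivation from the work of Oberdieck and Pixton on the Gromov-Witten
theory of an elliptic curve. It rests on the holomorphic anomaly equation
and on formulas for double ramification cycles.

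The proof given here needs no virtual classes, integrable hierarchies or
previously known tautological relations, and it involves only smooth curves.
It does not use Looijenga's theorem \cite{Lo} that
$\dim R^{g-2}(\sM_g)\leq1$, which comes out as a corollary. Its geometric
content is the relation
$$K_1\,(K_2-2\Delta_{12})\,(K_3-2\Delta_{13}-2\Delta_{23})\cdots
\Big(K_g-2\sum_{j<g}\Delta_{jg}\Big)=0$$
on $\sC^g$, which we prove with multiplicities at the points (Theorem
\ref{vanish}). Up to a power of $2$, the product is the top Chern class of
the bundle with fiber $H^0(L|_{p_1+\dots+p_g})$, where $L^2\cong\omega$. A
second computation of this class produces the sign $(-1)^{h^0(L)}$. Both
signs occur, so the class is zero. The double factorials in \eqref{eqfaber}
come from the Chern roots $\frac12K,\frac32K,\frac52K,\dots$ of the jet
bundles of $L$. The deepest tool used is the Grothendieck-Riemann-Roch
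theorem.

The ingredients are classical. The orthogonal bundle in Section 2 is the one
with which Mumford \cite{Mu1} proved that the parity of $h^0(L)$ is constant
in families. The sign rule for its isotropic subbundles was conjectured by
Fulton and proved by Edidin and Graham \cite{EG}. The same parity sign is
the case $r=2$ of Witten's class, whose construction by Polishchuk and
Vaintrob \cite{PV} also uses orthogonal bundles, so the spin relations of
\cite{PPZ,GKLS} are the nearest relatives of ours. Pushing a vanishing Chern
class down from $\sC^m$ is Faber's own method \cite{Fa}. Exponential
generating series for such push-forwards appear in \cite{Io,PP}, and
inversion of power series plays a comparable role in \cite{GZ}. What we add
is the comparison of the two parities and the deduction of \eqref{eqfaber}
from it.

\section{Theta characteristics}

\begin{definition}
A \emph{theta characteristic} on a family $f:X\to T$ of smooth genus $g$
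curves is a line bundle $L$ with an isomorphism $L^{2}\cong\omega_f$. It has
\emph{parity} $\epsilon\in\{0,1\}$ if $h^0(L)\equiv\epsilon\pmod2$ on every
fiber.
\end{definition}

Every curve has $2^{g-1}(2^g+1)$ even and $2^{g-1}(2^g-1)$ odd theta
characteristics, and parity is locally constant in families \cite{Mu1}.

The next statement is \cite[Theorem 1(c)]{EG}. We include a version of the
argument, since our base is a stack.

\begin{proposition}\label{sign}
Let $V$ be a vector bundle of rank $2N>0$ on $T$ with a nondegenerate
symmetric form. Let $E,F\subset V$ be isotropic subbundles of rank $N$, and
suppose that $\dim(E\cap F)\equiv\epsilon\pmod 2$ in every fiber, where
$\epsilon\in\{0,1\}$. Then
$$c_N(E^\vee)=(-1)^\epsilon c_N(F).$$
\end{proposition}

\begin{proof}
Let $\PP(V)$ be the bundle of lines, $h=c_1(\sO(1))$, and
$\iota:Q\to\PP(V)$ the quadric bundle of isotropic lines, a divisor of class
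$2h$. Let $\gamma\in A^{N-1}(Q)$ be the class of $\PP(E)$. Inside $\PP(V)$,
the locus $\PP(E)$ is cut out by a regular section of
$(V/E)\otimes\sO(1)\cong E^\vee\otimes\sO(1)$. Hence
\begin{equation}\label{eqquadric}
2h\gamma=\iota^*\iota_*\gamma=h^N+c_1(E^\vee)h^{N-1}+\dots+c_N(E^\vee).
\end{equation}

Restrict this to $\PP(F)\subset Q$. The ring $A^*(\PP(F))$ is free over
$A^*(T)$ with basis $1,h,\dots,h^{N-1}$, and
$h^N=-c_1(F)h^{N-1}-\dots-c_N(F)$ in it. The coefficient of $h^{N-1}$ in
$\gamma|_{\PP(F)}$ is the intersection number of $\PP(E)$ and $\PP(F)$ in a
fiber of $Q$. By the classical rule for maximal linear spaces on a quadric
\cite[Section 2]{EG}, this number is $\epsilon$. So the coefficients of $1$
on the two sides of \eqref{eqquadric} give
$-2\epsilon\,c_N(F)=-c_N(F)+c_N(E^\vee)$.
\end{proof}

\begin{proposition}\label{theta}
Let $L$ be a theta characteristic of parity $\epsilon$ on $f:X\to T$, and
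let $D\subset X$ be a relative effective divisor of degree $N\geq g$. Then
$R^1f_*L(D)=0$, the sheaves $E=f_*(L|_D)$ and $F=f_*L(D)$ are vector bundles
of rank $N$, and
$$c_N(E^\vee)=(-1)^\epsilon c_N(F).$$
\end{proposition}

\begin{proof}
Following Mumford, consider the rank $2N$ bundle
$$V=f_*\big(L(D)/L(-D)\big),\qquad (a,b)=\sum\operatorname{Res}(ab),$$
where $ab$ is a section of $\omega_f(2D)/\omega_f$ and the sum is over the
points of $D$. The form is nondegenerate. Indeed, at a point of multiplicity
$k$ with local coordinate $x$, the sections $x^i\sqrt{dx}$ with $-k\leq i<k$
are a basis. The pairing of the $i$-th with the $j$-th is $1$ if $i+j=-1$
and $0$ otherwise.

The rank $N$ subbundle $E=f_*(L/L(-D))$ of $V$ is isotropic, because regular
differentials have no residues. On each fiber $\deg L(-D)=g-1-N<0$, so
$H^0(L(-D))=0$, and $H^1(L(D))=0$ by Serre duality. Therefore $F$ is a
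vector bundle with fibers $H^0(L(D))$ of dimension $N$, and $F\to V$ is
injective on fibers. It is isotropic by the residue theorem. In each fiber
$E\cap F=H^0(L)$, so Proposition \ref{sign} applies.
\end{proof}

\section{The Faber intersection number conjecture}

For a sequence $\bk=(k_1,\dots,k_m)$ of positive integers, write
$|\bk|=\sum k_i$ and $d(\bk)=|\bk|-m$, and define
\begin{equation}\label{eqZ}
Z(\bk)=\prod_{i=1}^m\prod_{s=1}^{k_i}
\Big((2s-1)K_i-2\sum_{j<i}k_j\Delta_{ij}\Big)\in A^{|\bk|}(\sC^m).
\end{equation}
The class $\pi_*Z(\bk)$ has degree $d(\bk)$. In this section we deduce
Theorem \ref{faber} from the following vanishing, which is proved in
Section 4.

\begin{theorem}\label{vanish}
If $|\bk|\geq g$, then $Z(\bk)=0$.
\end{theorem}

Take variables $u_1,u_2,\dots$ and put
$$U(z)=\sum_{d\geq1}u_dz^d,\qquad
u(\bk)=\frac{u_{k_1-1}\cdots u_{k_m-1}}{m!}.$$
Sums over $\bk$ will run over all finite sequences of integers $k_i\geq2$.
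The empty sequence is included and contributes $1$. Define polynomials
$t_1,t_2,\dots$ in the $u_d$ by
$$1-\sum_{d\geq1}t_dz^d=\sum_{\bk}u(\bk)\,(2|\bk|-1)!!\,z^{d(\bk)}.$$
Writing $[\ \cdot\ ]_{z^d}$ for the coefficient of $z^d$, this means
\begin{equation}\label{eqt}
-t_d=\sum_{m=1}^d\frac{(2d+2m-1)!!}{m!}\,\big[U(z)^m\big]_{z^d}.
\end{equation}
Thus $t_d$ is $-(2d+1)!!\,u_d$ plus a polynomial in $u_1,\dots,u_{d-1}$. So
the $t_d$ are algebraically independent generators of
$\mathbb Q[u_1,u_2,\dots]$.

\begin{lemma}\label{push}
In $A^*(\sM_g)[u_1,u_2,\dots]$ we have
$$\sum_{\bk}(-1)^m u(\bk)\,\pi_*Z(\bk)
=\sum_{n\geq0}\frac1{n!}\sum_{d_1,\dots,d_n\geq1}t_{d_1}\cdots t_{d_n}
\sum_{\sigma\in S_n}\kappa_\sigma.$$
\end{lemma}

\begin{proof}
Expand \eqref{eqZ} as a polynomial in the symbols $K_i$ and $-\Delta_{ij}$.
View each monomial as a graph on $\{1,\dots,m\}$, with a loop at $i$ for
each factor $K_i$ and an edge $ij$ for each factor $-\Delta_{ij}$. Let
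$w(\bk)$ be the sum of the coefficients of the connected graphs.

Fix a set partition $P$ of $\{1,\dots,m\}$, and write $\bk_I$ for the
subsequence indexed by a block $I$. Deleting all symbols $\Delta_{ij}$ that
join different blocks turns $Z(\bk)$ into $\prod_{I\in P}Z(\bk_I)$. So the
graphs whose connected components are the blocks of $P$ have total
coefficient $\prod_{I\in P}w(\bk_I)$.

In such a graph the component $I$ has $|\bk_I|$ edges, counting loops. The
product of the edges of a spanning forest is $(-1)^{m-|P|}$ times the class
of the partial diagonal $\sC^{|P|}\subset\sC^m$. There remain $d(\bk_I)+1$
edges in $I$. Since $-\Delta_{ij}$ restricts to $K_i$ on $\Delta_{ij}$, each
of them restricts on $\sC^{|P|}$ to the cotangent class at the point indexed
by $I$. The graph therefore pushes forward to
$(-1)^m\prod_{I\in P}(-\kappa_{d(\bk_I)})$. On the other hand, setting every
symbol $K_i$ and $-\Delta_{ij}$ equal to $1$ turns \eqref{eqZ} into
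$1\cdot3\cdots(2|\bk|-1)$. We obtain
\begin{align*}
(-1)^m\pi_*Z(\bk)&=\sum_P\prod_{I\in P}\big(-w(\bk_I)\,\kappa_{d(\bk_I)}\big),\\
(2|\bk|-1)!!\,z^{d(\bk)}&=\sum_P\prod_{I\in P}w(\bk_I)\,z^{d(\bk_I)}.
\end{align*}

Multiply by $u(\bk)$ and sum over $\bk$. With
$W_d=\sum_{d(\bk)=d}u(\bk)w(\bk)$, the exponential formula
\cite[Section 5.1]{St} gives
\begin{align*}
\sum_{\bk}(-1)^mu(\bk)\,\pi_*Z(\bk)&=\exp\Big(-\sum_{d\geq1}W_d\kappa_d\Big),\\
1-\sum_{d\geq1}t_dz^d&=\exp\Big(\sum_{d\geq1}W_dz^d\Big).
\end{align*}
Taking the logarithm of the second identity, we find
$$-\sum_{d\geq1}W_d\kappa_d=\sum_{l\geq1}\frac{(l-1)!}{l!}
\sum_{d_1,\dots,d_l\geq1}t_{d_1}\cdots t_{d_l}\,\kappa_{d_1+\dots+d_l}.$$
A set of $l$ elements has $(l-1)!$ cyclic permutations. So by the
exponential formula again, the exponential of this series is the right-hand
side of the lemma.
\end{proof}

\begin{lemma}\label{invert}
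For $d\geq1$,
$$-(2d+2)\,u_d=\Big[\Big(1-\sum_{j\geq1}\frac{t_jz^j}{(2j+1)!!}\Big)^{-2d-2}\Big]_{z^d}.$$
\end{lemma}

\begin{proof}
Let $x=y\sqrt{1-2U(y^2)}$, so that each of $x,y$ is an odd power series in
the other. Lagrange inversion \cite[Theorem 5.4.2]{St} states that
$$\big[y^a\big]_{x^b}=\frac ab\,\big[(y/x)^b\big]_{y^{b-a}}\qquad(1\leq a\leq b),$$
and likewise with $x$ and $y$ exchanged. For $j\geq1$, it gives
\begin{align*}
\big[y\big]_{x^{2j+1}}&=\frac1{2j+1}\big[(1-2U(z))^{-j-\frac12}\big]_{z^j}\\
&=\sum_{m=1}^j\frac{(2j+2m-1)!!}{(2j+1)!!\,m!}\big[U(z)^m\big]_{z^j}
=-\frac{t_j}{(2j+1)!!},
\end{align*}
by \eqref{eqt}. Hence $y/x=1-\sum_{j\geq1}t_jx^{2j}/(2j+1)!!$. Lagrange
inversion in the other direction now yields the lemma:
$$-2u_d=\big[x^2\big]_{y^{2d+2}}=\frac{2}{2d+2}\big[(y/x)^{-2d-2}\big]_{x^{2d}}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{faber}]
For $n=1$ both sides of \eqref{eqfaber} are $\kappa_{g-2}$. Appending an
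index $d_{n+1}=0$ multiplies the right-hand side by $2g-2+n$. It does the
same to the left-hand side, since $n+1$ is either a fixed point,
contributing $\kappa_0=2g-2$, or is inserted into a cycle in one of $n$
places. So we may assume that all $d_j\geq1$, and hence $g\geq3$.

Take the part of Lemma \ref{push} in $A^{g-2}(\sM_g)$. If $d(\bk)=g-2$ and
$m\geq2$, then $|\bk|\geq g$, and $Z(\bk)=0$ by Theorem \ref{vanish}. Only
$\bk=(g-1)$ is left, with $Z(\bk)=(2g-3)!!\,K_1^{g-1}$. Thus
$$\sum_{n\geq1}\frac1{n!}\sum_{\substack{d_1+\dots+d_n=g-2\\ d_j\geq1}}
t_{d_1}\cdots t_{d_n}\sum_{\sigma\in S_n}\kappa_\sigma
=-u_{g-2}\,(2g-3)!!\,\kappa_{g-2}.$$
By Lemma \ref{invert} with $d=g-2$ and the binomial series,
$$-u_{g-2}=\sum_{n\geq1}\frac1{n!}\sum_{\substack{d_1+\dots+d_n=g-2\\ d_j\geq1}}
t_{d_1}\cdots t_{d_n}\,\frac{(2g-3+n)!}{(2g-2)!\prod_{j=1}^n(2d_j+1)!!}.$$
The $t_d$ are algebraically independent, and in both sums the summands are
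symmetric in $d_1,\dots,d_n$, so we may compare them term by term. Since
$(2g-3)!!/(2g-2)!=1/(2g-2)!!$, the result is \eqref{eqfaber}.
\end{proof}

\section{Proof of the vanishing theorem}

Let $\rho:T\to\sC^m$ be the stack of tuples $(C,p_1,\dots,p_m,L_0,L_1)$,
where $L_\epsilon$ is a theta characteristic of parity $\epsilon$ on $C$.
The map $\rho$ is proper, \'etale and surjective. So $\rho_*\rho^*$ is
multiplication by a positive rational number, and $\rho^*$ is injective. Let
$f:X\to T$ be the universal curve, and put
$$N=|\bk|,\qquad D=\sum_{i=1}^mk_ip_i,\qquad
E_\epsilon=f_*(L_\epsilon|_D),\qquad F_\epsilon=f_*L_\epsilon(D).$$
As our coefficients are rational, $c_1(L_0)=c_1(L_1)=\frac12c_1(\omega_f)$.

\begin{lemma}\label{roots}
For $\epsilon=0,1$ we have $\rho^*Z(\bk)=2^Nc_N(E_\epsilon)$.
\end{lemma}

\begin{proof}
Building up $D$ one point at a time filters $E_\epsilon$. The successive
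quotients are the line bundles
$$p_i^*\,L_\epsilon\Big(-(s-1)p_i-\sum_{j<i}k_jp_j\Big),
\qquad 1\leq i\leq m,\quad1\leq s\leq k_i.$$
Since $p_i^*\sO(-p_i)=p_i^*\omega_f$, their first Chern classes are
$(s-\frac12)K_i-\sum_{j<i}k_j\Delta_{ij}$. These are the factors of
\eqref{eqZ} divided by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Let $N\geq g$. By Lemma \ref{roots} and Proposition \ref{theta},
$$\rho^*Z(\bk)=(-2)^Nc_N(F_0)\qquad\text{and}\qquad
\rho^*Z(\bk)=-(-2)^Nc_N(F_1).$$
As $R^1f_*L_\epsilon(D)=0$, the Grothendieck-Riemann-Roch theorem gives
$$\operatorname{ch}(F_\epsilon)
=f_*\big(e^{\frac12c_1(\omega_f)+D}\operatorname{td}(\omega_f^\vee)\big),$$
which does not depend on $\epsilon$. Hence $c_N(F_0)=c_N(F_1)$. It follows
that $\rho^*Z(\bk)=-\rho^*Z(\bk)$, and so $Z(\bk)=0$.
\end{proof}

This completes the proof of Theorem \ref{faber}.

\begin{example}
For $m=2$ and $k_1+k_2=g$, Theorem \ref{vanish} reads
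$$K_1^{k_1}K_2^{k_2}+\Delta_{12}K_1^{g-1}
=\frac{(2g-1)!!}{(2k_1-1)!!\,(2k_2-1)!!}\,\Delta_{12}K_1^{g-1}.$$
Janda and Wang \cite[Theorem 2]{JW} obtained this coefficient by arguing in
the opposite direction, from Faber's formula. Pushing forward the cases
$\bk=(2,2)$ and $\bk=(2,3)$ gives $\kappa_1^2=\frac{32}3\kappa_2$ on $\sM_4$
and $\kappa_1\kappa_2=20\kappa_3$ on $\sM_5$, in agreement with \cite{Fa}.
\end{example}

\section{Hodge integrals and the tautological ring}

To express Theorem \ref{faber} through integrals, one needs two facts from
\cite{Fa}, neither of which was used above. Let $\lambda_i$ be the Chern
classes of the Hodge bundle and $B_{2g}$ the Bernoulli numbers. First,
$\lambda_g\lambda_{g-1}$ vanishes on $\overline{\sM}_g\setminus\sM_g$.
Second,
\begin{equation}\label{eqnorm}
\int_{\overline{\sM}_g}\kappa_{g-2}\lambda_g\lambda_{g-1}
=\frac{1}{2^{2g-1}(2g-1)!!}\cdot\frac{|B_{2g}|}{2g}.
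\end{equation}

\begin{corollary}
Let $g\geq2$, $n\geq1$, $a_j\geq1$ and $a_1+\dots+a_n=g-2+n$. Then
$$\int_{\overline{\sM}_{g,n}}\psi_1^{a_1}\cdots\psi_n^{a_n}\lambda_g\lambda_{g-1}
=\frac{(2g-3+n)!\,|B_{2g}|}{2^{2g-1}(2g)!\prod_{j=1}^n(2a_j-1)!!}.$$
\end{corollary}

\begin{proof}
Put $d_j=a_j-1$. The integral equals
$\int_{\overline{\sM}_g}\lambda_g\lambda_{g-1}\sum_\sigma\kappa_\sigma$. On
$\overline{\sM}_g$ the two sides of \eqref{eqfaber} differ by a class
supported on the boundary, which is killed by $\lambda_g\lambda_{g-1}$. Now
apply \eqref{eqnorm}.
\end{proof}

Mumford's Chern character formula \cite{Mu2} converts this corollary into
identity (3) of \cite{LX}, the form of the conjecture proved there.

Theorem \ref{vanish} also gives information in other degrees. The following
bound is due to Pandharipande, Pixton and Zvonkine \cite{PPZ}, who derived
it from the $4$-spin relations. For $d\geq g-2$ it is Looijenga's theorem
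\cite{Lo} on $\sM_g$.

\begin{corollary}
For $d\geq1$, the dimension of $R^d(\sM_g)$ is at most the number of
partitions of $d$ into at most $g-1-d$ parts.
\end{corollary}

\begin{proof}
Consider the part of Lemma \ref{push} in $A^d(\sM_g)$. As a polynomial in
the $t_j$, its coefficients span $R^d(\sM_g)$, because
$\sum_\sigma\kappa_\sigma$ is $\kappa_{d_1}\cdots\kappa_{d_n}$ plus
monomials with fewer factors. Its coefficients as a polynomial in the $u_j$
span the same space. By Theorem \ref{vanish}, a monomial
$u_{j_1}\cdots u_{j_m}$ with $j_1+\dots+j_m=d$ can occur only if
$d+m\leq g-1$.
\end{proof}

\end{document}
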